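\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\finbox{~\hfill$\Box$}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bj}{\mathbf j}
\numberwithin{equation}{section}

\title{Missing values in the nodal count of a planar membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Courant and Pleijel bound the number of nodal domains of an eigenfunction from above, but they do not tell which integers occur. In 2015, Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof asked whether there is a domain none of whose eigenfunctions has exactly four nodal domains. We construct such a domain, bounded and planar, for the Dirichlet Laplacian. More generally, the nodal counts of all the eigenfunctions can be forced into any infinite set of integers which contains $1$ and $2$ and whose gaps are $\mathcal O(s^\theta)$ for some $\theta<1$. For instance, every eigenfunction but the first can have a prime number of nodal domains.
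\end{abstract}

\section{Introduction}
This paper is concerned with the values taken by the nodal count of the Dirichlet Laplacian $H(\Omega)=-\Delta$ in a bounded connected open set $\Omega\subset\R^2$. We write $\lambda_n(\Omega)$ for the eigenvalues, repeated according to multiplicity, and $\phi_n$ for corresponding real eigenfunctions. The nodal domains of a function $u$ are the components of $\{u\neq0\}$, and $\mu(u)$ is their number. Two classical results \cite{Cou,Pl} restrict this number.

\begin{theorem}[Courant]
For every $n$, $\mu(\phi_n)\leq n$.
\end{theorem}

\begin{theorem}[Pleijel]
If $\bj$ is the first positive zero of the Bessel function $J_0$, then
$$\limsup_{n\to+\infty}\frac{\mu(\phi_n)}{n}\leq \frac4{\bj^2}<1\,.$$
\end{theorem}

Neither of them gives information on the set
\begin{equation}
\mathfrak N(\Omega):=\{\mu(u)\,|\,u \mbox{ is a real eigenfunction of } H(\Omega)\}\,.
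\end{equation}
This set always contains $1$ and $2$. For an interval, a rectangle or a disc it contains every positive integer. Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof \cite[Section~6.1]{BHH} raised the problem of understanding $\mathfrak N(\Omega)$, and asked in particular:
\begin{quote}
\emph{Is there a domain on which no eigenfunction has four nodal domains?}
\end{quote}

On closed manifolds a symmetry can exclude some values. Non-constant eigenfunctions have an even nodal count on the circle and, by a theorem of L\'ena \cite{Le}, on the square torus. The value $4$ does occur in these examples. Other results control a part of the spectrum. Enciso and Peralta-Salas \cite{EPS} prescribe the nodal sets of finitely many eigenfunctions by choosing a metric. Stern (see \cite{BeHe}) and Lewy \cite{Lew} found sequences of eigenfunctions with two nodal domains on the square and on the sphere. Jung and Zelditch \cite{JZ}, and then Cianci, Judge, Lin and Sutton \cite{CJLS}, obtained two nodal domains for the non-invariant eigenfunctions of generic invariant metrics on non-trivial circle bundles, the invariant ones being those of the base. To exclude a value, however, one has to control \emph{every} eigenfunction. To our knowledge, no Euclidean domain with a missing value was known.

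We answer the question affirmatively, and show that almost all integers can be excluded at the same time. Let $S=\{s_1<s_2<\cdots\}$ be an infinite set of integers. We assume that
\begin{equation}\label{ass1}
s_1=1\,,\qquad s_2=2\,,
\end{equation}
and that there are $C_S>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{ass2}
s_{i+1}-s_i\leq C_S\,s_i^{\theta}\,,\quad \forall i\geq1\,.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Under Assumptions \eqref{ass1} and \eqref{ass2}, there exists a bounded connected open set $\Omega\subset\R^2$, whose boundary is $C^\infty$ outside one point, such that all the eigenvalues of $H(\Omega)$ are simple and
$$
\mu(\phi_n)\in S\,,\quad \forall n\geq1\,.
$$
Moreover $\mu(\phi_n)\to+\infty$, and $\Omega$ can be chosen so that $\mathfrak N(\Omega)$ contains any given finite subset of $S$.
\end{theorem}

The primes satisfy \eqref{ass2} by Hoheisel's theorem \cite{Ho}, and the $k$-th powers satisfy it with $\theta=1-\frac1k$. Hence we get:

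\begin{corollary}
Each of the following properties holds for some bounded planar domain.
\begin{enumerate}
\item No eigenfunction has exactly $N$ nodal domains, where $N\geq3$ is given.
\item Every eigenfunction except the first has a prime number of nodal domains.
\item Every nodal count other than $2$ is a $k$-th power, where $k\geq2$ is given.
\end{enumerate}
\end{corollary}

The paper has the following structure.\\
Section \ref{s2} describes the strategy.
Section \ref{s3} contains the facts we need on thin channels.
In Section \ref{s4}, we study a chain of discs and show how it lowers the nodal count of one eigenfunction at a time.
Theorem \ref{main} is proved in Section \ref{s5}.

\section{About the method}\label{s2}
Joining domains by small openings is an old device. Colin de Verdi\`ere \cite{CdV} used weakly coupled pieces to prescribe a finite part of the spectrum, and M. and T. Hoffmann-Ostenhof and Nadirashvili \cite{HHN} used small openings to produce a closed nodal line. On graphs, it is also well understood that cycles lower the nodal count \cite{Be}.

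Here there are infinitely many eigenfunctions to correct. One could try to add a nodal domain to $\phi_n$ by attaching a small cavity. By the Faber--Krahn inequality this costs an area of order $1/n$, which is not summable. It is cheaper to remove a nodal domain: a thin handle joining two nodal domains of the same sign merges them, and its area is as small as we like. But then we need handles such that:
\begin{enumerate}
\item each handle acts on one eigenfunction and leaves the other counts unchanged;
\item the handles used for different eigenfunctions do not cross.
\end{enumerate}

Both properties are provided by a chain of $m$ discs of almost equal radii. At energies slightly above the ground state energies of the discs, a solution changes sign in each disc, close to the entrance of that disc. The points where it changes sign on the boundary move monotonically with the energy. Two consecutive discs can therefore be joined by a handle whose ends have opposite signs, except in a narrow interval of energies. Monotonicity also makes all these handles nested.

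One chain of length $m$ thus lowers, independently and by any amount less than $m$, the nodal counts of all the eigenfunctions in a window $(L,(1+c)L)$. These counts are $\mathcal O(L)$ by Pleijel's argument, so $m\approx L^\theta$ is enough to reach $S$. The chain has area $\mathcal O(L^{\theta-1})$, which is summable over a geometric sequence of windows. Each chain creates new eigenvalues, and these are corrected by the preceding chain.

\section{On the Dirichlet Laplacian in domains with thin channels}\label{s3}
\subsection{General facts}
A \emph{smooth domain} is a bounded connected open set $G$ with $C^\infty$ boundary. We denote by $\nu$ the inner normal and by $\rho$ a defining function, positive in $G$. If $u$ is smooth and vanishes on the boundary, we put
$$\tilde u:=u/\rho\,.$$
This function is smooth up to the boundary, where it has the sign of $\pa_\nu u$. A boundary point at which $\pa_\nu u\neq0$ is adjacent to exactly one nodal domain, and we say that it belongs to this domain. For a non-trivial solution of $(\Delta+\lambda)u=0$ vanishing on a boundary arc, such points are dense in the arc by Holmgren's theorem.

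When $\lambda$ is not an eigenvalue, $P^G_\lambda(x,q)$ denotes the Poisson kernel of $\Delta+\lambda$ with pole $q\in\pa G$. It is smooth in $(\lambda,x,q)$ for $x\in\overline G\setminus\{q\}$.

The Faber--Krahn inequality states that, for a bounded open set $D$,
\begin{equation}\label{FK}
|D|\,\lambda_1(D)\geq c_0:=\pi\bj^2\,.
\end{equation}
In any bounded open set $G$, a nodal domain $D$ of an eigenfunction $u$ with eigenvalue $\lambda$ satisfies $\lambda_1(D)\leq\lambda$ (see \cite{MP}). As in \cite{Pl}, this gives
\begin{equation}\label{Pb}
|D|\geq c_0/\lambda\,,\qquad \mu(u)\leq |G|\,\lambda/c_0\,.
\end{equation}

Let $G$ be a finite union of smooth domains with disjoint closures. A \emph{link} is a smooth simple arc which lies outside $\overline G$, except for its two endpoints, where it is normal to $\pa G$. To \emph{open} a finite family of disjoint links is to thicken them and round off the corners. This gives a family of smooth open sets $G_\eps\supset G$. Each link is replaced by a \emph{channel}, contained in its $\eps$-neighborhood, which communicates with $G$ through two arcs of $\pa G$ of length $\mathcal O(\eps)$. We call these arcs the \emph{mouths}.

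The next lemma is standard (see \cite{Da}).

\begin{lemma}\label{conv}
Let $G$ be a bounded open set with Lipschitz boundary. Let $G_\eps\supset G$ be open sets, contained in a fixed disc, with $|G_\eps\setminus G|\to0$. Then the eigenvalues of $G_\eps$ converge to those of $G$, and the normalized eigenfunctions of simple eigenvalues converge in $L^2$, up to sign.

This convergence holds in $C^\infty$ on the compact subsets of $\overline G$ near which $\pa G$ is smooth and $G_\eps$ coincides with $G$. If $G$ and $G_\eps$ are smooth and coincide near $q\in\pa G$, and if $\lambda$ is not an eigenvalue of $G$, then $P_\lambda^{G_\eps}(\cdot,q)\to P^G_\lambda(\cdot,q)$ in the same sense away from $q$.
\end{lemma}
{\bf Proof.}\\
We extend all functions by zero. If $f_\eps\rightharpoonup f$ in $L^2$, the functions $H(G_\eps)^{-1}f_\eps$ are bounded in $H^1$. Any limit point vanishes almost everywhere outside $G$, so it lies in $H^1_0(G)$ and equals $H(G)^{-1}f$. By Rellich's theorem the resolvents converge in norm, and elliptic estimates give the smooth convergence.

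For the kernels, let $\chi$ be a cut-off function equal to $1$ near $q$, with small support. Then
$$P^{G_\eps}_\lambda=\chi P^G_\lambda+(H(G_\eps)-\lambda)^{-1}[\Delta,\chi]P^G_\lambda\,,$$
and $[\Delta,\chi]P^G_\lambda$ is a fixed smooth function.
\finbox\\

The same argument gives the convergence of the resolvents for an increasing sequence of open sets with bounded union, without any assumption on the boundaries.

\subsection{Regular eigenfunctions}
An eigenfunction $u$ of a smooth domain $G$ is called \emph{regular} if $0$ is a regular value of $u$ in $G$ and of $\pa_\nu u$ on $\pa G$. For a generic domain, the eigenvalues are simple and the eigenfunctions are regular \cite{Mi,Uh,PZ}. We need a localized version of this fact, which we prove by the usual transversality argument.

\begin{lemma}\label{bump}
Let $G$ be a smooth domain, $z\in\pa G$, $\Lambda>0$, and let $E$ be a finite set. There is a smooth domain $G'\supset G$, which coincides with $G$ outside an arbitrarily small disc centered at $z$, such that its eigenvalues in $(0,\Lambda]$ are simple, do not belong to $E$, and have regular eigenfunctions.
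\end{lemma}
{\bf Proof.}\\
We first push the boundary slightly outwards near $z$. We may then use small normal displacements $f\in C_0^\infty(\Sigma)$ of either sign, where $\Sigma$ is an arc of the new boundary. We still write $G$ for the domain. Finitely many eigenvalues are involved and the required properties are open, so we can treat the eigenvalues one after the other.

Let $u_1,\dots,u_k$ be an orthonormal basis of an eigenspace. By Hadamard's formula, the first variation of the eigenvalue is given by the matrix $\int_\Sigma f\,\pa_\nu u_\alpha\,\pa_\nu u_\beta$. For a suitable $f$ this matrix is not zero, and it is not scalar if $k\geq2$. Hence we can make the eigenvalues simple and move them off $E$.

Let now $\lambda$ be simple, with eigenfunction $u$. We shrink $\Sigma$ so that $\tilde u\neq0$ near $\overline\Sigma$. If $g:=-f\pa_\nu u$ is orthogonal to $\pa_\nu u$, the first variation $v$ of $u$ satisfies $(\Delta+\lambda)v=0$ in $G$ and $v=g$ on $\pa G$.

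Let $x\in\overline G$ be a zero of $\tilde u$. By the Fredholm alternative, there is a solution $\Gamma$ of the Helmholtz equation with a Dirac source at $x$ and zero boundary values if $x\in G$, or with boundary value $\delta_x$ if $x\in\pa G$. By Green's formula, $\tilde v(x)$ is a non-zero multiple of $\int_\Sigma g\,\pa_\nu\Gamma$. Suppose that this vanishes for all admissible $g$. Then, for some constant $c$, the function $\Gamma-cu$ has zero Cauchy data on $\Sigma$, so it vanishes in $G\setminus\{x\}$. This is impossible, since $\Gamma$ is singular at $x$.

By compactness, there is a finite-dimensional family of displacements, with small parameter $t$, such that $\nabla_t\tilde u_t(x)\neq0$ at every zero of $\tilde u_t$. We apply the parametric form of Sard's theorem in the interior and on the boundary. It shows that $u_t$ is regular for almost every small $t$.
\finbox\\

We refer to the passage from $G$ to $G'$ as \emph{adding a bump} at $z$.

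\subsection{Nodal domains after a modification}
Let $u$ be a regular eigenfunction of a smooth domain $G$, and let $x_1,\dots,x_s$ be boundary points at which $\pa_\nu u\neq0$. Let $B_l$ be disjoint discs centered at the $x_l$. We take them so small that $\sigma_l:=\overline G\cap\pa B_l$ is an arc transversal to $\pa G$ and that $\tilde u\neq0$ on $\overline G\cap\overline{B_l}$. We put $X:=\overline G\setminus\bigcup_l B_l$.

\begin{proposition}\label{count}
There exists $\eps_0>0$ with the following property. Let $G'\supset G$ be a smooth domain which coincides with $G$ near $X$, and such that each component $U$ of $G'\setminus X$ contains one or two of the sets $B_l\cap G$. Let $v$ be an eigenfunction of $G'$ whose eigenvalue is less than all the $\lambda_1(U)$, and assume that $\|\tilde v-\tilde u\|_{C^1(X)}<\eps_0$.

Then $\mu(v)$ is the number of nodal domains of $u$ which remain after the following identifications. Whenever $x_l$ and $x_{l'}$ correspond to the same $U$ and $\tilde u(x_l)\tilde u(x_{l'})>0$, the nodal domains to which they belong are identified.
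\end{proposition}
{\bf Proof.}\\
The components of $X\cap\{\tilde u\neq0\}$ are in bijection with the nodal domains of $u$. Let $\eps_0$ be small. Then every function on the segment joining $\tilde u$ to $\tilde v$ has $0$ as a regular value on $X$ and on $X\cap\pa G$, and does not vanish on the $\sigma_l$. Hence the zero sets of $\tilde u$ and $\tilde v$ in $X$ are isotopic, by an isotopy fixing the $\sigma_l$.

No nodal domain of $v$ is contained in a set $U$, because of the assumption on $\lambda_1(U)$. So every nodal domain of $v$ meets $X$, and it remains to see which connections pass through $U$. If $U$ is bounded in $G'$ by one arc $\sigma_l$, or by two arcs on which $v$ has opposite signs, it creates no connection. Suppose that $v$ is positive, say, on both arcs. Then $v\geq0$ in $U$, since otherwise $U$ would contain a nodal domain. By the strong maximum principle $v>0$ in $U$, and the two arcs are connected.
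\finbox

\subsection{Transmission through a row of channels}
Let $G_1,\dots,G_{m+1}$ be smooth domains with disjoint closures. We join consecutive ones by disjoint links, and we call $G^\eps$ the domain obtained by opening these links. We fix an index $a$, the \emph{source}. For $i\neq a$, let $i'$ be the neighbor of $i$ in the direction of $a$. Let $q_i\in\pa G_i$ and $q_i'\in\pa G_{i'}$ be the endpoints of the link between $G_i$ and $G_{i'}$.

We consider non-trivial solutions $u_\eps$ of $(\Delta+\lambda_\eps)u_\eps=0$ in $G^\eps$, where $\lambda_\eps\to\lambda$. They are smooth up to the boundary and vanish on it, except possibly at one fixed pole on $\pa G_a$, distinct from the endpoints of the links. Convergence in $G_i$ will mean $C^\infty$ convergence on the compact subsets of $\overline{G_i}$ which avoid the endpoints and the pole.

\begin{proposition}\label{trans}
Assume that $u_\eps\to u_a$ in $G_a$, and that $\lambda$ is not an eigenvalue of $G_i$ for $i\neq a$. Starting from the source, define successively
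$$
u_i:={\rm sign}\big(\pa_\nu u_{i'}(q_i')\big)\,P_\lambda^{G_i}(\cdot,q_i)\,,
$$
and assume that none of these normal derivatives vanishes. Then, for each $i\neq a$, there are $A_i(\eps)>0$ such that $u_\eps/A_i(\eps)\to u_i$ in $G_i$.
\end{proposition}
{\bf Proof.}\\
We fix a small $r>0$. The circles of radius $r$ around $q_i$ and $q_i'$ cut two arcs $\sigma\subset\overline{G_i}$ and $\sigma'\subset\overline{G_{i'}}$. Let $U$ be the part of $G^\eps$ between these arcs. By \eqref{FK}, the $2r$-neighborhood of the link has ground state energy larger than $\lambda+1$. Its ground state $h$ is a supersolution, bounded above and below on $U$ by positive constants independent of $\eps$. The maximum principle, applied to $u_\eps/h$, gives
\begin{equation}\label{mp}
\sup_U\,(u_\eps)_\pm\leq C\sup_{\sigma\cup\sigma'}(u_\eps)_\pm\,.
\end{equation}

We put $A_a=1$, and $A_i=\int_{\pa G_i}|u_\eps|$ for $i\neq a$. The numbers $A_i$ are positive by unique continuation. The trace of $u_\eps$ on $\pa G_i$ is supported in the mouths. Poisson's formula therefore gives $|u_\eps|\leq CA_i$ on the arcs of radius $r$ lying in $\overline{G_i}$, and for $i=a$ this bound holds by assumption. By \eqref{mp}, the integral of $|u_\eps|$ over either mouth of the channel between $G_i$ and $G_{i'}$ is at most $C\eps(A_i+A_{i'})$.

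For a domain at an end of the row, this gives $A_i=\mathcal O(\eps)A_{i'}$. Moving towards the source, we obtain the same estimate for every $i\neq a$. In particular, if $G_i$ has a second mouth, it contributes only $\mathcal O(\eps)A_i$ to $A_i$.

We now move away from the source. Suppose that the result is known in $G_{i'}$ and that, say, $\pa_\nu u_{i'}(q_i')>0$. If $r$ has been chosen small enough, $u_\eps\geq0$ on $\sigma'$ for small $\eps$. Then \eqref{mp} gives $u_\eps\geq-CA_i$ in $U$. The negative part of $u_\eps$ thus has integral $\mathcal O(\eps)A_i$ on the mouth at $q_i$. Hence the traces of $u_\eps/A_i$ converge weakly, as measures, to $\delta_{q_i}$. We conclude by Poisson's formula.
\finbox

\section{Chains of discs}\label{s4}
\subsection{The Poisson kernel of a disc}
Let $D$ be the unit disc, $q\in\pa D$ and $P_\lambda=P^D_\lambda(\cdot,q)$. We write $\omega=\bj^2$ for the ground state energy, and we recall that $\lambda_2(D)>2\omega$. We parametrize $\pa D$ by the angle $t\in[-\pi,\pi]$ measured from $q$.

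\begin{lemma}\label{disc}
If $0<\lambda<\omega$, then $\tilde P_\lambda>0$ on $\overline D\setminus\{q\}$. Moreover, there exist $\delta\in(0,1)$ and a strictly increasing function $\vartheta:(\omega,(1+\delta)\omega)\to(0,\frac\pi2)$ such that, for $\lambda$ in this interval:
\begin{enumerate}
\item $\tilde P_\lambda>0$ in a punctured neighborhood of $q$ in $\overline D$;
\item $\tilde P_\lambda<0$ on the closed half-disc opposite to $q$;
\item $\pa_\nu P_\lambda>0$ for $0<|t|<\vartheta(\lambda)$, and $\pa_\nu P_\lambda<0$ for $|t|>\vartheta(\lambda)$.
\end{enumerate}
\end{lemma}
{\bf Proof.}\\
We have
$$P_\lambda=P_0+\lambda(H(D)-\lambda)^{-1}P_0\,,\qquad P_0(x)=\frac{1-|x|^2}{2\pi|x-q|^2}\in L^{3/2}(D)\,.$$
For $0<\lambda<\omega$ the resolvent preserves positivity, so $P_\lambda\geq P_0$. This proves the first assertion.

Let $\psi>0$ be the normalized ground state and $\beta=\int_DP_0\psi>0$. For $\lambda$ near $\omega$, we write
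\begin{equation}\label{dec}
P_\lambda=P_0-\frac{\beta\lambda}{\lambda-\omega}\,\psi+w_\lambda\,,\qquad w_\lambda=\lambda(H(D)-\lambda)^{-1}(P_0-\beta\psi)\,.
\end{equation}
The map $\lambda\mapsto w_\lambda$ is holomorphic near $\omega$, with values in $W^{2,3/2}(D)\subset L^\infty(D)$. The function $w_\lambda$ vanishes on $\pa D$, and $|\pa^\alpha P_0|\leq C_\alpha|x-q|^{-1-|\alpha|}$. Schauder estimates in discs of radius $\frac12|x-q|$, followed by Cauchy's formula in $\lambda$, give uniformly
$$
|\pa_x^\alpha w_\lambda|+|\pa_x^\alpha\pa_\lambda w_\lambda|\leq C_\alpha|x-q|^{-|\alpha|}\,.
$$
In particular $|\tilde w_\lambda|\leq C|x-q|^{-1}$, whereas $\tilde P_0\geq c|x-q|^{-2}$. This gives (1). Away from $q$, the second term of \eqref{dec} dominates as $\lambda\downarrow\omega$, which gives (2).

On the boundary, for $0<t\leq\pi$, we obtain
$$
N(t,\lambda):=\pa_\nu P_\lambda=\frac1{4\pi\sin^2(t/2)}-\frac{b\lambda}{\lambda-\omega}+R(t,\lambda)\,,
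$$
with a constant $b>0$, and with $|R|+|\pa_\lambda R|\leq Ct^{-1}$ and $|\pa_tR|\leq Ct^{-2}$. We fix $t_0<\frac\pi2$ so that $\pa_tN<0$ on $(0,t_0]$. For small $\delta$ we have $N<0$ on $[t_0,\pi]$. So $N(\cdot,\lambda)$ has a unique zero $\vartheta(\lambda)$, and this zero tends to $0$ as $\lambda\downarrow\omega$. At this zero $(\lambda-\omega)^{-1}\geq ct^{-2}$, and consequently
$$
\pa_\lambda N=\frac{b\,\omega}{(\lambda-\omega)^2}+\pa_\lambda R\geq c'\,t^{-4}-C\,t^{-1}>0
$$
if $\delta$ is small. Hence $\vartheta'>0$. Since $N$ is even in $t$, (3) follows.
\finbox\\

The number $\delta$ is fixed from now on.

\subsection{Marked points and types}
Let $G$ be a smooth domain, $p\in\pa G$ and $L>0$. We take discs $D_1,\dots,D_m$, whose closures are disjoint from each other and from $\overline G$, with ground state energies
$$
L<\omega_1<\dots<\omega_m<(1+\delta)L\,.
$$
On $\pa D_i$ we choose two opposite points, the \emph{entrance} $e_i$ and the \emph{exit} $o_i$. We join $p$ to $e_m$, and $o_{i+1}$ to $e_i$ for $i<m$, by disjoint links, and we open these links. The union of the discs and of the channels is the \emph{chain}. It is a dead end, which begins at $p$ and finishes with $D_1$. We say that a smooth domain \emph{carries} the chain if it is obtained in this way, possibly followed by modifications away from the closure of the chain.

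Let $J_i$ be the closed diameter of $D_i$ orthogonal to $[e_i,o_i]$. Its interior separates any domain which carries the chain. The oriented diameter from $e_i$ to $o_i$ divides $\pa D_i$ into a left half and a right half. For $\omega_i<\lambda<(1+\delta)L$, we put $\vartheta_i(\lambda)=\vartheta(\bj^2\lambda/\omega_i)$.

Let $\mathcal T$ be a finite subset of $(0,(1+\delta)L)$ containing the $\omega_i$, which is chosen before the links are opened. Let $\eta>0$ be smaller than all the distances between points of $\mathcal T\cup\{(1+\delta)L\}$. For $\tau\in\mathcal T$ with $\tau>\omega_i$, we mark two points of $\pa D_i$:
\begin{itemize}
\item $a_i(\tau)$, on the left half, at the angle $\vartheta_i(\tau-\eta)$ from $e_i$;
\item $b_i(\tau)$, on the right half, at the angle $\vartheta_i(\tau+\eta)$ from $e_i$.
\end{itemize}
For $\lambda\in\mathcal T$, we put $\ell(\lambda):=\#\{i\,|\,\omega_i<\lambda\}$.

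\begin{definition}\label{type}
Let $u$ be smooth on the closure of the chain and vanish on its walls. Let $\lambda\in\mathcal T$ and $\ell=\ell(\lambda)$. We say that $u$ has \emph{type} $\lambda$ if there are connected compact subsets $K_1,\dots,K_{\ell+1}$ of the closure of the chain, on which $\tilde u$ does not vanish and has alternating signs, such that:
\begin{enumerate}
\item for $i\leq\ell$, we have $J_i\subset K_i$ and
$$
a_i(\tau)\in\begin{cases}K_{i+1}&\mbox{if }\tau\leq\lambda\,,\\ K_i&\mbox{if }\tau>\lambda\,,\end{cases}
\qquad
b_i(\tau)\in\begin{cases}K_{i+1}&\mbox{if }\tau<\lambda\,,\\ K_i&\mbox{if }\tau\geq\lambda\,;\end{cases}
$$
\item for $i>\ell$, the diameter $J_i$ and the marked points of $\pa D_i$ lie in $K_{\ell+1}$.
\end{enumerate}
\end{definition}

The type is only a label, and need not be the exact energy of $u$. It is preserved by multiplication by a non-zero constant, and by perturbations which are small in $C^1$ on the closure of the chain.

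\begin{proposition}\label{attach}
Assume that no $\omega_i$ is an eigenvalue of $G$. Let $G^\eps$ be the domain with the chain attached. For small $\eps$, the following holds.
\begin{enumerate}
\item Let $\lambda\in\mathcal T$ be a simple eigenvalue of $G$, with eigenfunction $u$ such that $\pa_\nu u(p)\neq0$. Then the corresponding eigenfunction of $G^\eps$ has type $\lambda$.
\item Let $\lambda\in\mathcal T$ be an eigenvalue neither of $G$ nor of the discs. Let $p'\in\pa G\setminus\{p\}$ satisfy $\pa_\nu P^G_\lambda(p,p')\neq0$. Then $P^{G^\eps}_\lambda(\cdot,p')$ has type $\lambda$.
\item The eigenfunction of $G^\eps$ issued from the ground state of $D_k$ has type $\omega_k$. After multiplication by a constant, it converges in $G$ to $P^G_{\omega_k}(\cdot,p)$.
\end{enumerate}
\end{proposition}
{\bf Proof.}\\
We apply Lemma \ref{conv} and Proposition \ref{trans}, with $G_i=D_i$ for $i\leq m$ and $G_{m+1}=G$. The source is $G$ in the first two cases, and $D_k$ in the third, where $\lambda=\omega_k$. Lemma \ref{disc} shows that the successive normal derivatives do not vanish. This already gives the last assertion of (3).

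Let $\ell=\ell(\lambda)$. For $i>\ell$, the limit $u_i$ is, up to sign, a ground state or a Poisson kernel at an energy below $\omega_i$. So $\tilde u_i$ has a constant sign. For $i\leq\ell$, we have $u_i=\kappa_iP^{D_i}_\lambda(\cdot,e_i)$ with $\kappa_i=\pm1$, and $\kappa_{i-1}=-\kappa_i$ by Lemma~\ref{disc}.

We remove from the closed discs small open discs of fixed radius, centered at the endpoints of the links. Let $U_i$ be the part of $G^\eps$ between the small arcs around $o_{i+1}$ and $e_i$. A Poisson kernel is positive near its pole, so the limits have the same sign on these two arcs. By \eqref{mp} and Hopf's lemma, $\tilde u_\eps$ has that sign on all of $\overline{U_i}$.

For $i\leq\ell$, we consider two connected compact subsets of what is left of $\overline{D_i}$.
\begin{itemize}
\item $N_i$ consists of the small arc around $e_i$, together with the arcs of $\pa D_i$ which join it to the marked points of angle less than $\vartheta_i(\lambda)$.
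\item $F_i$ consists of what is left of the closed half-disc opposite to $e_i$, together with the arcs of $\pa D_i$ which join it to the other marked points.
\end{itemize}
By Lemma \ref{disc}, for small $\eps$, the function $\tilde u_\eps$ has the sign $\kappa_i$ on $N_i$ and the sign $-\kappa_i$ on $F_i$. Since $\vartheta_i$ is increasing, $a_i(\tau)\in N_i$ if and only if $\tau\leq\lambda$, and $b_i(\tau)\in N_i$ if and only if $\tau<\lambda$.

We take $K_1=F_1$ if $\ell\geq1$, and $K_i=F_i\cup\overline{U_{i-1}}\cup N_{i-1}$ for $2\leq i\leq\ell$. For $K_{\ell+1}$ we take the union of $N_\ell$, of what is left of the $\overline{D_i}$ with $i>\ell$, and of the sets $\overline{U_i}$ which join them. (The set $N_\ell$ is omitted if $\ell=0$.)
\finbox

\subsection{Lowering the nodal counts independently}
\begin{proposition}\label{lower}
Let $G$ be a smooth domain carrying a chain. Let $u_1,\dots,u_N$ be regular eigenfunctions, associated with simple eigenvalues, of pairwise distinct types $\tau_1,\dots,\tau_N$. Then
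\begin{equation}\label{lb}
\mu(u_n)\geq\ell(\tau_n)+1\,.
\end{equation}
Moreover, let $d_n$ be integers such that
\begin{equation}\label{dn}
0\leq d_n\leq\max\,(\ell(\tau_n)-1,\,0)\,.
\end{equation}
Then there is a smooth domain $G'\supset G$ whose corresponding eigenfunctions satisfy
$$
\mu(u_n')=\mu(u_n)-d_n\,,\quad n=1,\dots,N\,.
$$
We can require that $|G'\setminus G|$ is arbitrarily small, that $G'$ coincides with $G$ outside an arbitrarily small neighborhood of the chain, and that $G'$ satisfies the conclusion of Lemma \ref{bump} for given $\Lambda$ and $E$.
\end{proposition}
{\bf Proof.}\\
Let $u$ be one of the eigenfunctions, $\lambda$ its type and $\ell=\ell(\lambda)$. Each $K_i$ determines a nodal domain $E_i$ of $u$. We claim that $E_1,\dots,E_{\ell+1}$ are distinct. Suppose that $i<k$ and that $u$ has the same sign in $E_i$ and $E_k$. Then $u$ has the opposite sign on the interior of $J_{i+1}$. This diameter separates $J_i$ from $J_k$ if $k\leq\ell$. It separates $J_i$ from the point $a_\ell(\lambda)\in K_{\ell+1}$ if $k=\ell+1$. This proves the claim, and \eqref{lb}.

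For each $n$ and each $i$ with $1\leq i\leq d_n$, we draw a link
$$
\gamma(i,\tau_n)\quad\mbox{ from }\ a_{i+1}(\tau_n)\ \mbox{ to }\ b_i(\tau_n)\,.
$$
These marked points exist by \eqref{dn}. Let us check that the links can be taken disjoint. The walls of the chain form a simple arc, which runs along the left side from $p$ to $o_1$ and comes back along the right side. Going from $p$ to $o_1$ on the left side, we meet the points $a_{i+1}(\tau_n)$ by decreasing $i$ and, for fixed $i$, by increasing $\tau_n$. Going from $p$ to $o_1$ on the right side, we meet the points $b_i(\tau_n)$ in the same order. The pairs of endpoints are therefore nested along the arc. Hence they can be joined by disjoint links in a thin exterior collar of the walls.

We now compare the two ends of a link $\gamma(i,\tau)$ for the eigenfunction $u$ of type $\lambda$. Definition \ref{type} gives three cases.
\begin{itemize}
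\item If $\lambda>\tau$, the ends lie in $K_{i+2}$ and $K_{i+1}$. The signs are opposite.
\item If $\lambda<\tau$, they lie in $K_{\min(i+1,\ell+1)}$ and $K_{\min(i,\ell+1)}$. Either the signs are opposite, or the ends belong to the same nodal domain.
\item If $\lambda=\tau$, they lie in $K_{i+2}$ and $K_i$. The signs agree and the nodal domains are distinct.
\end{itemize}

We open the links, and then add a bump at an endpoint $z$ of $J_1$. We apply Proposition \ref{count}, the points $x_l$ being $z$ and the ends of the links. Its assumptions hold, by \eqref{FK} and Lemma \ref{conv}, if the discs $B_l$, then the channels, then the bump are small enough. For $u_n$, the only identifications between distinct nodal domains are $E_i\sim E_{i+2}$ for $1\leq i\leq d_n$. They form no cycle, so they lower the count by exactly $d_n$.
\finbox

\section{Counting the nodal domains of all the eigenfunctions}\label{s5}
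\subsection{Preliminaries}
For $j\geq0$ and a parameter $A\geq1$, we put
\begin{equation}\label{mj}
L_j=(1+\delta)^{j/2}\,,\qquad m_j=2+\big\lceil C_S\,(A\,L_{j+2}/c_0)^\theta\big\rceil\,.
\end{equation}
The chain $\mathcal C_j$ will consist of $m_j$ discs, with fixed ground state energies
$$
L_j<\omega_{j,1}<\dots<\omega_{j,m_j}<L_{j+1}\,.
$$
It is used with $L=L_j$, so that $(1+\delta)L=L_{j+2}$. We call $\mathcal E$ the locally finite set formed by all the $L_j$ and all the $\omega_{j,i}$.

The total area of the discs is at most $c_0\sum_jm_j/L_j\leq C A^\theta$, where $C$ does not depend on $A$. We fix $A$ so large that
$$CA^\theta+3\leq A\,.$$
The initial domain will have area at most $1$, and so will the union of all the channels and bumps. All our domains will then have area less than $A$.

The discs of $\mathcal C_j$ fit, with disjoint closures, in an open square of side
$$l_j=3\,\bj\,L_j^{-1/2}\lceil\sqrt{m_j}\,\rceil=\mathcal O\big(L_j^{(\theta-1)/2}\big)\,.$$
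This sequence is summable. We put $h_j=\sum_{k\geq j}l_k$, $\xi_j=-2^{-j}$ and
$$
O_j=\big((\xi_j,\xi_{j+1})\times(0,h_j)\big)\cup\big((\xi_j,\xi_j+l_j)\times(h_{j+1},h_j)\big)\,.
$$
The $O_j$ are disjoint Jordan domains which shrink to the origin. Each $O_j$ contains a square of side $l_j$ and rests on the interval $I_j=(\xi_j,\xi_{j+1})\times\{0\}$. The chain $\mathcal C_j$ will be attached at a point $p_j\in I_j$. This chain, and the channels and bumps which go with it, will be built inside $O_j$.

We start from a smooth domain $\Omega_{-1}$ of area at most $1$, contained in the lower half-plane, whose boundary contains $[-1,1]\times\{0\}$. By \eqref{FK}, $\lambda_1(\Omega_{-1})>2>L_2$. We choose any point $p_0\in I_0$.

\subsection{The induction}
We construct an increasing sequence of smooth domains $\Omega_j$ ($j\geq0$), together with points $p_{j+1}\in I_{j+1}$, having the following properties.
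\begin{itemize}
\item[(P1)] The eigenvalues of $\Omega_j$ in $(0,L_{j+3}]$ are simple, do not belong to $\mathcal E$, and have regular eigenfunctions.
\item[(P2)] $\Omega_j$ carries $\mathcal C_j$. The eigenfunctions with eigenvalue less than $L_{j+2}$, and the kernels $P^{\Omega_j}_{\omega_{j+1,i}}(\cdot,p_{j+1})$, have pairwise distinct types on $\mathcal C_j$. The type of such a function exceeds $L_{j+1}$ if and only if its energy does.
\item[(P3)] If $j\geq1$, the eigenfunctions with eigenvalue less than $L_{j+1}$ have their nodal count in $S$.
\end{itemize}
The kernels appear in (P2) because they describe in advance the eigenfunctions which the next chain will create. Note that $\Omega_{-1}$ satisfies (P1). We assume that $\Omega_{j-1}$ has been constructed, and we proceed in two steps.

\subsubsection{Attaching the chain $\mathcal C_j$}
Let $\mathcal T_j$ consist of the eigenvalues of $\Omega_{j-1}$ below $L_{j+2}$, of the $\omega_{j,i}$, and of the $\omega_{j+1,i}$. These numbers are distinct by (P1). We choose any $p_{j+1}\in I_{j+1}$.

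Consider the eigenfunctions of $\Omega_{j-1}$ with eigenvalue below $L_{j+2}$, and the kernels $P^{\Omega_{j-1}}_{\omega_{j+1,i}}(\cdot,p_{j+1})$. After moving $p_j$ slightly, we may assume that none of their normal derivatives vanishes at $p_j$. This does not affect (P2) for $\Omega_{j-1}$, since a Poisson kernel depends continuously on its pole.

We attach $\mathcal C_j$ at $p_j$, with $\mathcal T=\mathcal T_j$ and with thin channels. Then we add a much smaller bump at a point of $I_j$ close to $p_j$, so that the resulting domain $\Omega_j'$ satisfies (P1). The second eigenvalues of the new discs exceed $2L_j>L_{j+2}$. Hence, by Lemma \ref{conv}, the eigenvalues of $\Omega'_j$ below $L_{j+2}$ are close to those of $\Omega_{j-1}$ and to the $\omega_{j,i}$. In particular none of them has crossed $L_j$, $L_{j+1}$ or $L_{j+2}$. Proposition \ref{attach} shows that $\Omega_j'$ satisfies (P2).

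If $j=0$, we put $\Omega_0=\Omega_0'$. Its eigenvalues below $L_1$ are the first $m_0$, and the $n$-th eigenfunction has type $\omega_{0,n}$.

If $j\geq1$, we need two more observations.

First, the eigenfunctions of $\Omega_j'$ with eigenvalue below $L_{j+1}$ have pairwise distinct types on the \emph{previous} chain $\mathcal C_{j-1}$. These types exceed $L_j$ when the eigenvalue does. Indeed, the eigenfunctions issued from $\Omega_{j-1}$ keep their types by Lemma \ref{conv}. By Proposition \ref{attach}(3), the new ones are close on $\mathcal C_{j-1}$, after normalization, to the kernels $P^{\Omega_{j-1}}_{\omega_{j,i}}(\cdot,p_j)$. So they inherit the types given by (P2) for $\Omega_{j-1}$.

Secondly, the nodal counts of the eigenfunctions with eigenvalue below $L_j$ have not changed. To see this, we use Proposition \ref{count} with the single point $p_j$. The set $U$ is the union of a fixed small half-disc centered at $p_j$, of the chain, and of the bump, which we place in that half-disc. By Lemma \ref{conv}, $\lambda_1(U)$ is close to $\omega_{j,1}$, and hence larger than $L_j$.

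\subsubsection{Correcting the counts with the chain $\mathcal C_{j-1}$}
Let $j\geq1$. For each eigenfunction $\phi_n$ of $\Omega_j'$ with eigenvalue below $L_{j+1}$, let $\tau_n$ be its type on $\mathcal C_{j-1}$, and put
$$
x_n=\mu(\phi_n)\,,\qquad d_n=x_n-\max\{s\in S\,|\,s\leq x_n\}\,.
$$
We check Condition \eqref{dn} in the three possible cases.
\begin{itemize}
\item Suppose that $\lambda_n>L_j$. Then $\ell(\tau_n)=m_{j-1}$. By \eqref{Pb}, $x_n\leq AL_{j+1}/c_0$. Hence \eqref{ass2} and \eqref{mj} give
$$d_n\leq C_S\,x_n^\theta\leq m_{j-1}-1\,.$$
\item Suppose that $\lambda_n<L_j$ and $j\geq2$. Then $d_n=0$, by (P3) and the second observation above.
\item Suppose that $\lambda_n<L_j$ and $j=1$. Then $n\leq m_0$ and $\ell(\tau_n)=n-1$. By \eqref{lb} and Courant's theorem, $x_n=n$. Hence $d_n\leq\max(n-2,0)$ by \eqref{ass1}.
\end{itemize}

We can thus apply Proposition \ref{lower} to the chain $\mathcal C_{j-1}$, and we call $\Omega_j$ the resulting domain. We take the modification so small that no eigenvalue crosses $L_{j+1}$ or $L_{j+2}$, and that the types on $\mathcal C_j$ are preserved. Then $\Omega_j$ satisfies (P1), (P2) and (P3).

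Note that the count of an eigenfunction never changes after it has been corrected.

\subsection{Passing to the limit}
We impose one more smallness condition during the induction. Let $j\geq1$, and consider the finitely many $n$ with $\lambda_n(\Omega_j)<L_{j+1}$. In each nodal domain of $\phi_n$ we choose a connected compact set, in such a way that these sets $Y^j_{n,1},\dots,Y^j_{n,\mu(\phi_n)}$ cover $\Omega_j$ up to an area $2^{-j}$. There is $\epsilon_j>0$ such that the normalized eigenfunctions satisfy
\begin{equation}\label{keep}
|\phi_n|>\epsilon_j\ \mbox{ on every } Y^j_{n,\alpha}\,,\qquad \lambda_{n+1}-\lambda_n>\epsilon_j\ \mbox{ if }\lambda_{n+1}(\Omega_j)<L_{j+1}\,.
\end{equation}
All later discs have ground state energies above $L_{j+1}$. By Lemma \ref{conv}, we can therefore take all later channels and bumps so small that \eqref{keep} remains true in every $\Omega_k$ with $k\geq j$. At each stage this adds only finitely many strict inequalities.

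We now put
$$
\Omega:=\bigcup_j\Omega_j\,.
$$
This is a bounded connected open set. Near any point other than the origin it coincides with some $\Omega_j$, so its boundary is smooth outside the origin. The resolvents of the $\Omega_k$ converge in norm to that of $\Omega$. Hence $\lambda_n(\Omega_k)\downarrow\lambda_n(\Omega)$, and the eigenvalues of $\Omega$ are simple by \eqref{keep}. With suitable signs, the eigenfunctions converge in $L^2$, and therefore locally uniformly in $\Omega$.

We fix $n$, and we choose $j\geq1$ so large that
$$
\lambda_n(\Omega_j)<L_{j+1}\,,\qquad |\Omega\setminus\Omega_j|+2^{-j}<c_0/\lambda_n(\Omega_j)\,.
$$
Let $s\in S$ be the nodal count of the $n$-th eigenfunction of $\Omega_j$, and write $Y_\alpha=Y^j_{n,\alpha}$ for $1\leq\alpha\leq s$. Let $G$ be either $\Omega$ or one of the $\Omega_k$ with $k\geq j$. The $n$-th eigenfunction of $G$ does not vanish on the $Y_\alpha$. By \eqref{Pb}, each of its nodal domains is too large to avoid all the $Y_\alpha$. Its nodal count is therefore at most $s$, with equality if and only if the $Y_\alpha$ lie in distinct nodal domains.

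Equality holds for every $G=\Omega_k$. Suppose that two of the $Y_\alpha$ were in the same nodal domain for $G=\Omega$. They would be joined by a compact path on which $\phi_n\neq0$. The same path would then join them for $G=\Omega_k$ with $k$ large, a contradiction. Hence $\mu(\phi_n)=s\in S$ in $\Omega$.

\subsection{Conclusion}
It remains to check the last two assertions of Theorem \ref{main}. If $n>m_0$ and $\phi_n$ is corrected at stage $j$, then $x_n\geq m_{j-1}+1$ by \eqref{lb}. Its final count is the largest element of $S$ not exceeding $x_n$. Since $m_j\to+\infty$ and $S$ is infinite, $\mu(\phi_n)\to+\infty$.

If $n\leq m_0$, then $x_n=n$. So $\mathfrak N(\Omega)$ contains $S\cap[1,m_0]$, and $m_0$ can be made as large as we wish by increasing $A$. This completes the proof of Theorem \ref{main}.
\finbox

\begin{remark}
The rule defining $d_n$ may depend on $n$. For $n\geq3$, both $d_n=0$ and $d_n=1$ are allowed by \eqref{dn} when $\phi_n$ is corrected. The same proof therefore gives a bounded planar domain in which the parity of $\mu(\phi_n)$ is prescribed arbitrarily for all $n\geq3$.
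\end{remark}

\begin{remark}
The construction creates infinitely many holes in general, and one singular boundary point. It does not decide whether a value can be missing for a smooth domain, or for a simply connected one. Nor does it decide whether $\mathfrak N(\Omega)$ can be finite: only the nodal domains in a chain are available for merging.
\end{remark}

\end{document}
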